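\documentclass[12pt,english,a4paper]{smfart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand\Z{{\mathbf Z}}
\newcommand\N{{\mathbf N}}
\newcommand\R{{\mathbf R}}
\newcommand\F{{\mathbf F}}
\newcommand\E{{\mathbf E}}
\newcommand\Et{{\widetilde{\mathbf E}}}
\newcommand\mm{{\mathfrak m}}
\newcommand\mt{{\widetilde{\mathfrak m}}}
\newcommand\fa{{\mathfrak a}}
\newcommand\OC{{\mathcal O_C}}
\newcommand\cP{{\mathcal P}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cN{{\mathcal N}}
\newcommand\perf{{\mathrm{perf}}}
\newcommand\id{{\mathrm{id}}}

\numberwithin{equation}{section}

\title{Commuting power series and the field of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
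Let $p$ be a prime. Two noninvertible power series in characteristic $p$ which commute under composition, and whose orders are prime to $p$, are simultaneously conjugate to monomials by Böttcher's theorem. That theorem fails when $p$ divides the order.

We classify the commuting pairs in this remaining case, up to iteration and isogeny, for series with coefficients in a finite field. If two separable series of orders divisible by $p$ commute and have no common iterate, then they come from two commuting additive polynomials, acting on the field of norms of an Artin-Schreier tower whose equations are products of two additive expressions.

Finite towers give back the additive polynomials, that is, Drinfeld modules. We show that infinite towers also occur. They produce commuting series over $\F_p$ which are not isogenous to monomials or to additive polynomials.
\end{abstract}

\maketitle

\tableofcontents

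\section*{Introduction}
Let $p$ be a prime and let $k$ be an algebraic closure of $\F_p$. By a \emph{series} we mean a nonzero element $f$ of $Tk[\![T]\!]$. Its order is its $T$-adic valuation, and it is separable if $f' \neq 0$. We are interested in the equation $f \circ g = g \circ f$.

For complex rational functions, this equation was solved by Fatou, Julia \cite{Jul22} and Ritt \cite{Rit23}: unless $f$ and $g$ have a common iterate, they come from an algebraic group. For power series of order at least $2$ in characteristic $0$ the answer is simpler, because Böttcher's theorem conjugates both series to monomials (see \cite{Pak24} for many consequences). In characteristic $p$, Dorfer and Woracek \cite{DW99} used Böttcher's theorem to extend Ritt's result to polynomials of degree prime to $p$. Jiang and Zieve \cite{JZ20} then determined all the pairs of series of orders prime to $p$ which satisfy a relation. At the end of \S 3 of ibid., they ask what happens when $p$ divides the orders. Ruggiero \cite{Rug15} has given normal forms for a single such series, but to our knowledge the commuting pairs have not been determined. We determine them here for series with coefficients in a finite field.

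Over $\F_q$ the series $T^q$ commutes with everything, so that after iterating one may remove the inseparable parts and assume that $f$ and $g$ are separable. If both are invertible, one is looking at abelian groups of automorphisms of a local field, which Wintenberger \cite{Win80} described by means of the field of norms. If exactly one is invertible, then it is torsion by a lemma of Lubin \cite[Lemma 6.2]{Lub94}. What remains is the case of two separable series of order at least $2$.

Besides the monomials, there is one well-known source of examples. If $A$ and $B$ are commuting separable additive polynomials, for instance two endomorphisms from a Drinfeld module, then $1/A(1/T)$ and $1/B(1/T)$ commute. We call this an \emph{additive pair}. We say that a pair $(f_1,g_1)$ \emph{covers} $(f,g)$ if there is a series $h$ such that $h \circ f_1 = f \circ h$ and $h \circ g_1 = g \circ h$, and that two commuting pairs are \emph{isogenous} if some commuting pair covers both. By analogy with Ritt's theorem, one would expect monomials and additive pairs to account for everything up to isogeny. This is not the case, and the missing pairs come from the field of norms.

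Let $K = k(\!(S)\!)$, let $i \geq 1$, and consider the Laurent polynomials $\sum_{j=0}^i \alpha_j(S^{-j})$, where the $\alpha_j$ are additive polynomials over $\F_q$. Fix one of them, $x$, and let $L/K$ be generated by the roots of the equations
\[ z^p - z = b\,x, \]
where $b$ runs through a group of such Laurent polynomials. We call $L$ a \emph{quadratic tower}. An endomorphism of $L$ which preserves $K$ and acts on $x$ by an additive polynomial induces a power series on the field of norms of $L/K$. Two commuting endomorphisms give what we call a \emph{quadratic pair} (see \S\ref{sec towers} for the precise definitions). The additive pairs are obtained for $x=1/S$ and $L=K$. Our main result is the following:

\begin{theo}
\label{theo main}
Let $f$ and $g$ be separable series of order at least $2$, with coefficients in a finite field. Assume that they commute and have no common iterate. Then:
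\begin{enumerate}
\item either both orders are prime to $p$, and $(f,g)$ is conjugate over $k$ to a pair of monomials;
\item or both orders are powers of $p$, and there exist $m,n \geq 1$ such that $(f^{\circ m},g^{\circ n})$ is isogenous to a quadratic pair.
\end{enumerate}
In the second case, the quadratic pair can be chosen to be additive if and only if the Herbrand function of $k(\!(T)\!)/k(\!(f)\!)$ has a single vertex.
\end{theo}

The quadratic pairs which are not additive cannot be dispensed with:

\begin{theo}
\label{theo examples}
To each nonconstant $P \in \F_p[\tau]$ with $P(0) \neq 0$ one can attach a separable series $f_P \in \F_p[\![T]\!]$ of order $p^{2 \deg P}$, in such a way that $P \mapsto f_P$ is injective and $f_P \circ f_{Q} = f_{PQ}$. No pair $(f_P,f_Q)$ is isogenous to an additive pair.
\end{theo}

The proof of theorem \ref{theo main} takes place in the completed perfection $\Et$ of $k(\!(T)\!)$. We find there a substitute $x$ for the Böttcher coordinate, on which $f$ and $g$ act by additive polynomials. It need not be a Laurent series, and the problem is to understand the extension $\Et/k(\!(1/x)\!)$. Limits of the local maps $g^{\circ n} \circ f^{\circ -n}$ give a group law on a disc around the generic point, for which $x$ is a homomorphism. (Such limits of local symmetries were used by Levin \cite{Lev90} in complex dynamics.) The kernel of the adjoint of this homomorphism supplies the elements $b$. Finally, a decompletion argument compares the field of norms of the resulting tower with $k(\!(T)\!)$.

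\section*{Structure of the paper}
Section \ref{sec herbrand} uses Herbrand functions to reduce to two series of the same $p$-power order. The coordinate $x$ is constructed in section \ref{sec bottcher}. Section \ref{sec towers} defines quadratic towers and proves theorem \ref{theo examples}. The group law on the generic disc is built in section \ref{sec translations}, and the adjoint of $x$ is studied in section \ref{sec adjoint}. Section \ref{sec final} puts these results together and proves theorem \ref{theo main}.

\section*{Notations}
We let $\E = k(\!(T)\!)$, and we let $\Et$ be the completion of its perfection $\E^\perf$. The maximal ideals of the valuation rings of $\E$ and $\Et$ are denoted by $\mm$ and $\mt$. A series is \emph{monic} if its lowest coefficient is $1$. We write $f^*x = x \circ f$. The $p$-th power map is denoted by $\tau$, so that $k\{\tau\}$ is the ring of additive polynomials, and we put $\wp = \tau - 1$.

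We fix an algebraically closed field $k' \supset k$ of cardinality greater than that of $\R$. We let $C = k'(\!(T^{\R})\!)$ be the field of Hahn series, with valuation $v$, valuation ring $\OC$ and maximal ideal $\mm_C$. It is algebraically closed and spherically complete, and it contains $\Et$. A \emph{point} is a nonzero element of $\mm_C$. Elements of $\Et$ can be evaluated at points.

\section{Herbrand functions and the orders of commuting series}
\label{sec herbrand}
In this section we recall the analytic description of Herbrand functions, as in \cite{Lub13}, and apply it to commuting series. If $y$ is a point and $z \in C$, we put
\[ \delta(y,z) = \frac{v(z-y)}{v(y)} - 1, \qquad D_s(y) = \{z \in C : \delta(y,z) > s\} \quad (s>0). \]
If $x = \sum_{a \in \Z[1/p]} x_aT^a \in \Et$ is nonconstant, we put for $s>0$
\[ w_x(s) = \min\{a + s\,p^{v_p(a)} : a \neq 0,\ x_a \neq 0\}. \]
This function is concave, strictly increasing and piecewise linear. It tends to $+\infty$ and has finitely many vertices in each bounded interval.

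\begin{lemm}
\label{lemm newton}
Let $x \in \Et$ be nonconstant, let $y$ be a point and let $s>0$.
\begin{enumerate}
\item If $\delta(y,z) = s$ then $v(x(z)-x(y)) \geq v(y)w_x(s)$, with equality if $s$ is not a vertex of $w_x$.
\item If $x \in \E$, then $x - x(y)$ maps $D_s(y)$ onto the disc $\{v > v(y)w_x(s)\}$, with degree equal to the right slope of $w_x$ at $s$.
\end{enumerate}
\end{lemm}
\begin{proof}
Write $x(T(1+u)) - x(T) = \sum_{c>0} x^{[c]}(T)u^c$, where $c \in \N[1/p]$. The lowest term of $(1+u)^a-1$ has degree $p^{v_p(a)}$, so that $w_x(s) = \min_c (v(x^{[c]}) + cs)$. Both claims now follow from the theory of Newton polygons.
\end{proof}

For $h \in \mt \setminus \{0\}$ we let $\phi_h = w_h/v(h) - 1$. This is a concave increasing bijection of $[0,+\infty[$ with $\phi_h \leq \id$. If $s = \delta(y,z)>0$ is not a vertex of $\phi_h$, then $\delta(h(y),h(z)) = \phi_h(s)$. It follows that
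\begin{equation}
\label{eq composition}
w_{x \circ h} = v(h) \cdot w_x \circ \phi_h, \qquad \phi_{h_1 \circ h} = \phi_{h_1} \circ \phi_h.
\end{equation}
If $f$ is a separable series of order $d$, then $\phi_f$ is the Herbrand function of $\E/k(\!(f)\!)$. It has finitely many vertices, its first slope is $p^{v_p(d)}/d$ and its last slope is $1/d$.

If $f$ is a series with $\phi_f \neq \id$, then the fixed points of $\phi_f$ form an interval $[0,i(f)]$. We let $1/\lambda(f) < 1$ be the right slope of $\phi_f$ at $i(f)$. We have $i(f)>0$ if and only if the order of $f$ is a power of $p$. By \eqref{eq composition}, for $h \in \mt \setminus \{0\}$,
\begin{equation}
\label{eq invariance}
h \circ f_1 = f \circ h \quad \Longrightarrow \quad v(f_1) = v(f), \quad \phi_h(i(f_1)) = i(f), \quad \lambda(f_1) = \lambda(f).
\end{equation}

For the rest of this section, $f$ and $g$ are as in theorem \ref{theo main}. If the order $d$ of $f$ is prime to $p$, then we may assume that $f = T^d$ by Böttcher's theorem \cite[Lemma 2.1]{JZ20}. If we had $g = cT^n(1+\alpha T^a + \cdots)$ with $\alpha \neq 0$ and $a>0$, then the relation $g(T^d) = g(T)^d$ would give $ad=a$. Thus $g$ is a separable monomial, and we are in the first case of the theorem. From now on, both orders are divisible by $p$.

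\begin{lemm}
\label{lemm same herbrand}
There exist $m,n \geq 1$ such that $f^{\circ m}$ and $g^{\circ n}$ have the same Herbrand function, and hence the same order.
\end{lemm}
\begin{proof}
Since $\phi_f$ and $\phi_g$ commute, each preserves the fixed set of the other, so that $i(f)=i(g)=:i$. Let $\lambda = \lambda(f)$ and $\mu = \lambda(g)$. The sequence $\lambda^n(\phi_f^{\circ n}(s) - i)$ is stationary on each bounded subset of $[i,+\infty[$. Its limit $\Lambda$ is a concave piecewise linear bijection onto $[0,+\infty[$, with $\Lambda \circ \phi_f = \Lambda/\lambda$ and $\Lambda \circ \phi_g = \Lambda/\mu$. It therefore suffices to show that $\lambda$ and $\mu$ are multiplicatively dependent.

If $\Lambda$ has no vertex, then $\phi_f$ and $\phi_g$ are affine on $[i,+\infty[$, so that $\lambda$ and $\mu$ are the orders of $f$ and $g$. Since $p$ divides these orders, $\phi_f$ is not linear. Hence $i>0$, and $\lambda$ and $\mu$ are powers of $p$.

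Otherwise, let $\mathcal V$ be the image under $\Lambda$ of its set of vertices. Vertices do not cancel when one composes concave increasing functions, so that $\lambda \mathcal V \subset \mathcal V$. Since $\phi_g$ is eventually affine, there is $t_0>0$ such that $t/\mu \in \mathcal V$ whenever $t \in \mathcal V$ and $t \geq t_0$. Fix such a $t$. For each $m \geq 0$, some $\lambda^m \mu^{-n} t$ lies in the finite set $\mathcal V \cap [t_0/\mu,t_0]$. Two of these numbers coincide, which gives the required relation.
\end{proof}

We replace $f$ and $g$ by these iterates, of common order $d$, and conjugate by a scalar so that $f$ is monic. The lowest coefficient $c$ of $g$ then satisfies $c^d = c$. After iterating $d-1$ times, we may assume that $g$ is monic as well. We put $i = i(f)$ and
\[ \delta_n = \delta(f^{\circ n},g^{\circ n}) \in \,]0,+\infty[. \]

\begin{prop}
\label{prop depth}
We have $\delta_n < \delta_{pn} < i$ for all $n \geq 1$. In particular, $d$ is a power of $p$.
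\end{prop}
\begin{proof}
For the first inequality we may assume that $n=1$. Write $g/f = 1 + \alpha T^{a} + \cdots$, where $a = d\delta_1$. We have
\[ g^{\circ p}/f^{\circ p} = \prod_{j=0}^{p-1} (g/f) \circ g^{\circ j} \circ f^{\circ (p-1-j)}, \]
and each of the $p$ factors begins with $1 + \alpha T^{ad^{p-1}}$. Hence $\delta_p > \delta_1$.

Next, we have $\delta_n = \delta(f^{\circ n} \circ f, g^{\circ n} \circ f) = \delta(f \circ f^{\circ n}, f \circ g^{\circ n})$. So $\delta_n$ is either a vertex or a fixed point of $\phi_f$. The sequence $(\delta_{p^jn})_{j \geq 0}$ is strictly increasing and there are finitely many vertices, so that all its terms are less than $i$.
\end{proof}

The number $i$ is the minimum of $(n-d)/(d-p^{v_p(n)})$ over the exponents $n$ of $f$ not divisible by $d$. It is therefore a $p$-adic unit. Let $m$ be its denominator. The monic $m$-th roots of $f(T^m)$ and $g(T^m)$ commute and cover $(f,g)$, and for them $i$ is replaced by $mi$. We have shown that a pair of iterates of our original series is covered by a pair of the following kind.

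\begin{defi}
A \emph{reduced pair} consists of two commuting monic separable series $f$ and $g$ of order $d \geq 2$, with coefficients in a finite field and with no common iterate, such that $\phi_f = \phi_g$ and $i = i(f)$ is an integer prime to $p$. We then write $\lambda = \lambda(f)$.
\end{defi}

\section{Polar parts and a perfectoid Böttcher coordinate}
\label{sec bottcher}
For $j \geq 0$, let $\cP_j$ be the $k\{\tau\}$-submodule of $k[1/T] \simeq \E/\mm$ generated by $1,T^{-1},\ldots,T^{-j}$. A nonconstant $x \in \E$ satisfies $w_x(j) \geq 0$, for an integer $j \geq 1$, if and only if $x \in \cP_j + \mm$.

\begin{lemm}
\label{lemm triangular}
Let $i$ be an integer prime to $p$, and let $h$ be a monic series of order $d$, not necessarily separable, such that $\phi_h(i) = i$. Then $h^*$ preserves the submodules $\cP_j \subset \E/\mm$ for $j \leq i$. More precisely,
\[ h^{-j} \equiv T^{-jd} \bmod \cP_{j-1} \quad (1 \leq j<i), \qquad h^{-i} \equiv A(T^{-i}) \bmod \cP_{i-1}, \]
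where $A$ is a monic additive polynomial of degree $d$. The degree of the lowest term of $A$ is $d$ times the right slope of $\phi_h$ at $i$.
\end{lemm}
\begin{proof}
Write $h = T^d\sum_{n \geq 0} \alpha_nT^n$, and let $\Sigma$ be the set of $n \geq 0$ such that $n \geq i(d - \gcd(n,d))$. This set is stable under addition, since $d$ is a power of $p$. The condition $\phi_h(i)=i$ says that $\alpha_n = 0$ for $n \notin \Sigma$. Hence $h^{-j} = \sum_{n \in \Sigma} \beta_nT^{n-jd}$ with $\beta_0=1$.

Let $n \in \Sigma$ be nonzero and let $r = \gcd(n,d)$. Then $T^{n-jd} = (T^{-j'})^r$ with $j' = (jd-n)/r$. If $r=d$ then $j'<j$. If $r<d$ then $j' \leq j - (i-j)(d/r-1)$. Thus $j'<j$, unless $j=i$ and $n = i(d-r)$.

An integer $i(d-r)$ is not the sum of two nonzero elements of $\Sigma$, since one of them would have $\gcd$ with $d$ at most $r$. So for $j=i$ we have $\beta_{i(d-r)} = -i\alpha_{i(d-r)}$, and we can take
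\[ A(Y) = Y^d - i\sum_{r \mid d,\ r<d} \alpha_{i(d-r)}Y^r. \]
The degrees occurring in $A$ are the slopes of the affine functions which attain the minimum defining $w_h(i)$. This gives the last claim.
\end{proof}

\begin{defi}
A \emph{Böttcher coordinate} for a reduced pair $(f,g)$ is an element $x \in \E + \mt$, with coefficients in a finite field, such that $w_x(i)=0$ and
\[ x \circ f = A(x), \qquad x \circ g = B(x), \]
where $A$ and $B$ are commuting additive polynomials of degree $d$ and separable degree $\lambda$.
\end{defi}

\begin{prop}
\label{prop bottcher}
Every reduced pair has a Böttcher coordinate. If $\lambda = d$, then it can be chosen in $\E$.
\end{prop}
\begin{proof}
Let $A$ and $B$ be attached to $f$ and $g$ by lemma \ref{lemm triangular}. They commute, as one sees on $\cP_i/\cP_{i-1} \simeq k\{\tau\}$. The operator $\Delta = f^*-g^*$ is $k\{\tau\}$-linear, it kills $\cP_0$, and it maps $\cP_j$ to $\cP_{j-1}$ for $1 \leq j<i$. Let $N \geq i$ be a power of $p$, so that $\Delta^N\cP_{i-1} = 0$, and let $x_0 = \Delta^N(T^{-i}) \in \cP_i$. Applying $\Delta^N$ to the congruences of the lemma gives
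\[ x_0 \circ f \equiv A(x_0), \qquad x_0 \circ g \equiv B(x_0) \pmod{\mm}. \]

We have $A \neq B$. Otherwise $\Delta^{pN}(T^{-i})$ would vanish in $\E/\mm$, whereas it is the class of $(f^{\circ pN})^{-i} - (g^{\circ pN})^{-i}$, whose valuation $d^{pN}(\delta_{pN}-i)$ is negative by proposition \ref{prop depth}. Since $x_0 \equiv (A-B)^N(T^{-i})$ modulo $\cP_{i-1}$, we get $x_0 \notin \cP_{i-1}$, and so $w_{x_0}(i) = 0$.

The polynomial $A$ is bijective on $\mt$, where it multiplies valuations by $d/\lambda$. Let $a = x_0 \circ f - A(x_0) \in \mm$. As $\lambda>1$, the sum
\[ x = x_0 + \sum_{n \geq 0} A^{-n-1}(a \circ f^{\circ n}) \]
converges in $\Et$, and it converges in $\E$ if $A$ is separable. We have $w_x(i)=0$ and $x \circ f = A(x)$. Finally, $a' = x \circ g - B(x)$ belongs to $\mt$ and satisfies $a' \circ f = A(a')$. Comparing valuations gives $a'=0$.
\end{proof}

\section{Quadratic towers and their fields of norms}
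\label{sec towers}
Let $K = k(\!(S)\!)$. We write $\cP_i(S)$ for the module $\cP_i$ in the variable $S$, and $\cP_i(S)_q$ for the set of its elements with coefficients in $\F_q$. Recall that a class in $K/\wp K$ has a unique representative $\sum_{n>0,\, p \nmid n} c_nS^{-n}$, whose pole order is the conductor of the class.

\begin{defi}
Let $i$ be an integer prime to $p$, let $x \in \cP_i(S)_q$ have a nonzero coefficient of $S^{-i}$, and let $\cY$ be a subgroup of $\cP_i(S)_q$. The associated \emph{quadratic tower} is the extension $L/K$ generated by the roots of the equations $z^p-z = bx$, for $b \in \cY$.

An \emph{endomorphism} of the tower is a continuous $k$-algebra endomorphism $F$ of $L$ such that $F(K) \subset K$ and $F(x) = A(x)$, for some additive polynomial $A$ which is not a monomial.
\end{defi}

Let $\overline{\cY} \subset K/\wp K$ be the group of classes of the $bx$, and let $\overline{\cY}_R$ be the subgroup of those of conductor at most $R$.

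\begin{lemm}
\label{lemm conductor}
If the pole order $\rho$ of $b \in \cP_i(S)$ is greater than that of $x$, then the conductor of $bx$ is $\rho+i$. In particular, $\dim_{\F_p} \overline{\cY}_R = O(\log R)$.
\end{lemm}
\begin{proof}
The pole order of $S\,dx/dS$ is $i$ and that of $S\,db/dS$ is at most $i$, so that $S\,d(bx)/dS$ has pole order $\rho+i$. Hence $\rho+i$ is the largest $n$ prime to $p$ such that $S^{-n}$ occurs in $bx$. The terms with $p \mid n$ have conductor at most $n/p < \rho$.
\end{proof}

The upper ramification breaks of $L/K$ are integers, and each jump of the filtration has order at most $q$. Hence $L/K$, if it is infinite, is strictly arithmetically profinite in the sense of \cite{Win83}. We use the following results from \S\S 2.1, 3.1, 4.2 and 4.3 of ibid., valid for such an extension of a local field of characteristic $p$ with residue field $k$.
\begin{enumerate}
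\item The field of norms of $L/K$ is a local field with residue field $k$, which embeds canonically in the completed perfection $\widetilde L$ of $L$. Its perfection $\E_L$ is dense in $\widetilde L$.
\item The subfield $\E_L$ is unchanged if $K$ is replaced by a finite subextension of $L/K$.
\item If $L'/L$ is finite and separable, then $\E_{L'}$ is an extension of $\E_L$ of degree $[L':L]$.
\end{enumerate}
If $L/K$ is finite, we put $\E_L = L^\perf$. In both cases we can write $\E_L = k(\!(U)\!)^\perf$.

\begin{prop}
\label{prop induced series}
Let $F$ be an endomorphism of a quadratic tower, with $F(x)=A(x)$, and let $\lambda$ be the separable degree of $A$. Then the limit $\kappa = \lim_{R \to +\infty} (\dim_{\F_p} \overline{\cY}_R)/\log_p R$ exists, and
\[ F(U) = f(U)^{p^c}, \]
where $f$ is a separable series of order $\lambda^{1+\kappa}$ and $c \in \Z$ is given by $p^c\lambda^{1+\kappa} = \deg A$.
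\end{prop}
\begin{proof}
Since $dx \neq 0$, the extension $K/F(K)$ has degree $\deg A$ and separable degree $\lambda>1$. Let $\psi$ be the inverse of its Herbrand function. The map $F$ acts on $\overline{\cY}$ with finite kernel. For $R$ large, Herbrand's theorem shows that the inverse image of $\overline{\cY}_{\psi(R)}$ is $\overline{\cY}_R$. The groups $\overline{\cY}_{\psi(R)}/F\overline{\cY}_R$ therefore inject into the cokernel of $F$ and exhaust it, so that
\[ \dim \overline{\cY}_{\psi(R)} - \dim \overline{\cY}_R \longrightarrow \nu := \dim \operatorname{coker} F - \dim \ker F. \]
As $\psi^{\circ n}(R)$ grows like $\lambda^n$, lemma \ref{lemm conductor} shows that $\nu$ is finite. Thus $\kappa$ exists and $p^\nu = \lambda^\kappa$.

By Artin-Schreier theory, $[L:K \cdot F(L)]$ is the order of $\operatorname{coker} F$ and $[K \cap F(L):F(K)]$ is the order of $\ker F$. So $L/F(L)$ is finite, of separable degree $\lambda p^\nu$. We may write $F$ as a separable endomorphism of $L$ followed by a power of $\tau$. By (2) and (3) above, $F(\E_L)$ is then a subfield of $\E_L$ of index $\lambda^{1+\kappa}$. This gives the shape of $F(U)$. The value of $c$ follows because $F$ multiplies valuations by $\deg A$.
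\end{proof}

\begin{defi}
A \emph{quadratic pair} is a pair $(f,g)$ of separable series such that $F(U) = f(U)$ and $G(U) = g(U)$, where $F$ and $G$ are commuting endomorphisms of a quadratic tower and $\E_L = k(\!(U)\!)^\perf$.
\end{defi}

The two series of a quadratic pair commute. Since $F$ is determined by $F(U)$, they have no common iterate as soon as the corresponding additive polynomials have none.

\begin{proof}[Proof of theorem \ref{theo examples}]
Take $i=1$, $x = 1/S$ and $\cY = \F_p\{\tau\}x$. Then $L$ is generated by elements $z_n$ with $\wp(z_n) = x^{1+p^n}$, for $n \geq 0$. These classes have distinct conductors, so that the fields $K(z_n)$ are linearly disjoint and $\kappa = 1$.

Let $\mathcal Q$ be the $\F_p$-span of the $x^{p^m+p^n}$ for $m,n \geq 0$, and let $\mathcal Z = \mathcal Q + \sum_n \F_pz_n$. The map $\wp : \mathcal Z \to \mathcal Q$ is surjective, and it is injective since $1 \notin \mathcal Z$. For $P$ as in the theorem, let $A_P = \tau^{\deg P}P$. The endomorphism $x \mapsto A_P(x)$ of $K$ preserves $\mathcal Q$, so it has a unique extension $F_P$ to $L$ which preserves $\mathcal Z$. By uniqueness, $F_PF_Q = F_{PQ}$.

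The polynomial $A_P$ has degree $p^{2\deg P}$ and separable degree $p^{\deg P}$. By proposition \ref{prop induced series}, $F_P(U) = f_P(U)$ for a separable series $f_P$ of order $p^{2 \deg P}$, and $f_P$ determines $A_P$. The tower and the $F_P$ are defined over $\F_p(\!(S)\!)$. If we choose $U$ in the field of norms of the tower over $\F_p(\!(S)\!)$, then $f_P$ has its coefficients in $\F_p$.

Finally, $S$ lies in the completed perfection of $k(\!(U)\!)$ and satisfies $S \circ f_P = 1/A_P(1/S)$. For any additive polynomial $A$ which is not a monomial, $\lambda(1/A(1/T))$ is the separable degree of $A$. So $\lambda(f_P) = p^{\deg P}$ by \eqref{eq invariance}. This is less than the order of $f_P$, whereas in an additive pair $\lambda$ equals the order. Both numbers are invariant under isogeny.
\end{proof}

\section{Translations of the generic disc}
\label{sec translations}
In this section and the next one, $(f,g)$ is a reduced pair with $\lambda<d$, and $x$ is a Böttcher coordinate. We write $d/\lambda = p^e$ and $\phi = \phi_f$, and we let $\F_q$ contain all the coefficients involved. Since $w_x(i)=0$, the function $x-x(y)$ maps $D_i(y)$ into $\mm_C$ for every point $y$. Our goal is to show that it is additive in a suitable coordinate.

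Let $\Gamma$ be the group of $\F_q$-automorphisms of $C$ which multiply $v$ by a positive constant. They commute with $f$, $g$ and $x$. Call a field \emph{small} if its cardinality is at most that of $\R$. By Kaplansky's uniqueness theorem for maximal immediate extensions \cite{Kap42}, every isometric isomorphism between small subfields of $C$ extends to an isometric automorphism of $C$. Indeed, one can enlarge both fields, by Gauss extensions and algebraic closure, until $C$ is immediate over each. Likewise, every small real-valued extension of a small subfield of $C$ embeds in $C$ over that subfield.

Together with the automorphisms $T \mapsto T^a$, this shows that $\Gamma$ is transitive on points, and that one may use $k$-linear elements of $\Gamma$ for this. It also gives the following principle:
\begin{enumerate}
\item[$(*)$] if $M \subset C$ is small and algebraically closed, and if $v(z-c) = v(z'-c)$ for all $c \in M$, then some isometric automorphism of $C$ fixes $M$ and sends $z$ to $z'$.
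\end{enumerate}
We let $C_0$ be the completed algebraic closure of $\E$ in $C$.

In a coordinate $u \in \mm_C$ on a disc $D_s(y)$, the function $x$ is given by a \emph{perfectoid series} $\sum_{c \in \N[1/p]} a_cu^c$, convergent on each closed subdisc. So is its composite with an analytic map between such discs. A perfectoid series which vanishes at all the points of the disc in some algebraically closed subfield containing $C_0$ is zero, since at most radii a single term dominates.

\begin{defi}
A \emph{translation} is an analytic isomorphism $\theta : D_s(y) \to D_s(y')$ such that $x \circ \theta - x$ is constant.
\end{defi}

\begin{lemm}
\label{lemm uniqueness}
Let $\theta$ and $\theta'$ be two analytic germs at $z$ which send $z$ to the same point. If $x \circ \theta = x \circ \theta'$, then $\theta = \theta'$. In particular, a translation is determined by one of its values.
\end{lemm}
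\begin{proof}
Otherwise $\delta(\theta(z'),\theta'(z'))$ takes all large real values as $z'$ tends to $z$. By lemma \ref{lemm newton}, each of these values is a vertex of $w_x$, which is absurd.
\end{proof}

We fix an integer $s_0$ greater than all the vertices of $\phi$.

\begin{prop}
\label{prop transitive}
For every point $y$, the translations from $D_{s_0}(y)$ to itself act transitively on this disc.
\end{prop}
\begin{proof}
Both $A$ and $B$ have lowest term of degree $p^e$, so that $BA^{-1} \in k[\![\tau]\!]^\times$. This element commutes with $A$, hence its constant term lies in $\F_{p^e}^\times$. For $N = (p^e-1)p^n$, we therefore have
\begin{equation}
\label{eq unipotent}
B^NA^{-N} \in 1 + \tau^{p^n}k[\![\tau]\!].
\end{equation}
Choose a point $t_n \in C_0$ with $f^{\circ N}(t_n) = T$, and let $y_n = g^{\circ N}(t_n)$. Let $s = \phi^{\circ -N}(s_0)$. By lemma \ref{lemm newton}, the maps $f^{\circ N}$ and $g^{\circ N}$ send $D_s(t_n)$ isomorphically onto $D_{s_0}(T)$ and $D_{s_0}(y_n)$. We get an isomorphism $\theta_n = g^{\circ N} \circ f^{\circ -N}$ between these two discs, of the form
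\[ \theta_n(T + T^{1+s_0}u) = y_n + T^{1+s_0}\vartheta_n(u), \qquad \vartheta_n \in u\,\mathcal O_{C_0}[\![u]\!]^\times. \]
Since $x - x(t_n)$ takes its values in $\mm_C$ on $D_s(t_n)$, and $A$ is bijective on $\mm_C$, we have
\[ x(\theta_n(z)) - x(y_n) = B^NA^{-N}(x(z)-x(T)). \]
Moreover $v(x(z)-x(T)) \geq w_x(s_0)>0$. By \eqref{eq unipotent}, the left-hand side tends to $x(z)-x(T)$ uniformly in $z$.

Fix a nonprincipal ultrafilter on $\N$. Let $C_1$ be the ring of bounded sequences in $C_0$, modulo those which tend to $0$ along the ultrafilter. It is a small, complete and algebraically closed valued field, which we embed in $C$ over $C_0$. The sequence $(y_n)$ defines $y_\infty \in C_1$, and the coefficients of the $\vartheta_n$ define an isomorphism $\theta : D_{s_0}(T) \to D_{s_0}(y_\infty)$. The function $x$ is a uniform limit, on $\{v=1\}$, of Laurent polynomials with fractional exponents, so it may be evaluated termwise on sequences. Hence $x \circ \theta - x$ is constant on $C_1$-points, and $\theta$ is a translation.

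The numbers $\delta(T,y_n) = \delta_N$ are distinct and less than $i$ by proposition \ref{prop depth}. Thus $v(y_n-y_m) < 1+i$ for $n \neq m$, and so $v(y_\infty - c) \leq 1+i$ for every $c \in C_0$. By $(*)$, every $z \in D_{s_0}(y_\infty)$ is conjugate to $y_\infty$ over $C_0$. Conjugating $\theta$, we get a translation $D_{s_0}(T) \to D_{s_0}(y_\infty)$ which sends $T$ to $z$. This proves the proposition for $y_\infty$, and the transitivity of $\Gamma$ gives it for every point.
\end{proof}

\begin{lemm}
\label{lemm commutative}
The group of translations of $D_{s_0}(y)$ is commutative and killed by $p$.
\end{lemm}
\begin{proof}
We may take $y=T$. Let $H$ be the kernel of the homomorphism $\theta \mapsto x \circ \theta - x \in C$. It contains all commutators and all $p$-th powers. If $\theta \in H$, then $\theta(T) \in C_0$. Otherwise, by $(*)$, all the points near $\theta(T)$ would be conjugate to it over $C_0$, and $x$ would be constant on a disc, contrary to lemma \ref{lemm newton}. By lemma \ref{lemm uniqueness}, the elements of $\Gamma$ which fix $C_0$ thus fix every element of $H$.

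Let $\theta_1$ and $\theta_2$ be two translations, and let $M \supset C_0$ be a small, complete and algebraically closed field containing their coefficients. Choose $\rho$ with $1+s_0 < \rho \leq v(\theta_2(T)-T)$, and $t \in C$ such that $v(t-c) = \min(\rho,v(T-c))$ for all $c \in M$. The map $\theta_2$ is an isometry which permutes the $M$-points of the disc, so $\theta_2(t)$ has the same property. By $(*)$, some $\sigma \in \Gamma$ fixes $M$ and sends $t$ to $\theta_2(t)$.

Let $\theta$ be the translation with $\theta(T)=t$, so that $\sigma(\theta) = \theta_2\theta$. Since $\sigma$ fixes $\theta_1$ and $\theta_1^{-1}\theta^{-1}\theta_1\theta \in H$, we get $\theta_2^{-1}\theta_1\theta_2 = \theta_1$. The group is therefore commutative. Since $\sigma$ also fixes $\theta^p \in H$, we get $\theta_2^p = \id$.
\end{proof}

\begin{lemm}
\label{lemm big disc}
For every point $y$, the translations of $D_i(y)$ form a transitive commutative group killed by $p$.
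\end{lemm}
\begin{proof}
Let $s_n = \phi^{\circ n}(s_0)$, and choose a point $y'$ with $f^{\circ n}(y') = y$. The map $f^{\circ n} : D_{s_0}(y') \to D_{s_n}(y)$ is finite, and it is étale since $f$ is separable. Suppose that $z$ and $z'$ have the same image, and let $\theta'$ be the germ with $\theta'(z)=z'$ and $f^{\circ n} \circ \theta' = f^{\circ n}$. Then $x \circ \theta' - x$ takes its values in the finite set $\ker A^n$, so it is constant near $z$. By lemma \ref{lemm uniqueness}, $\theta'$ is the germ of a translation $\theta$ of $D_{s_0}(y')$, and hence $f^{\circ n} \circ \theta = f^{\circ n}$.

The fibres of $f^{\circ n}$ are thus the orbits of a finite group of translations. By lemma \ref{lemm commutative}, every translation of $D_{s_0}(y')$ commutes with this group. It therefore descends to an automorphism of $D_{s_n}(y)$, which is a translation because $x \circ f^{\circ n} = A^n(x)$. So the statement holds for $D_{s_n}(y)$. These discs exhaust $D_i(y)$, and their translations glue by lemma \ref{lemm uniqueness}.
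\end{proof}

Let $\mathcal A$ be the set of series $\sum_{j \in \Z} c_j\tau^j$ with $c_j \in \OC$, such that $c_j \to 0$ when $j \to -\infty$ and at least one $c_j$ is a unit. They define additive maps from $\mm_C$ to $\mm_C$.

\begin{theo}
\label{theo additive}
For every point $y$, there exist an analytic isomorphism $\eta : D_i(y) \to \mm_C$ and an element $X \in \mathcal A$ such that $\eta(y)=0$ and $x - x(y) = X(\eta)$.
\end{theo}
\begin{proof}
Identify $D_i(y)$ with $\mm_C$ so that $y$ corresponds to $0$, and let $t * u$ be the image of $u$ under the translation which sends $0$ to $t$. Write $t*u = \sum_{m \geq 0} a_m(t)u^m$, with $a_m(t) \in \OC$. Since $t*u = u*t$, this is also a bounded power series in $t$ for each fixed $u$. Now $a_m(t)$ is the limit, uniform in $t$, of $u^{-m}(t*u - \sum_{j<m}a_j(t)u^j)$ as $u \to 0$. By induction on $m$, we get $a_m \in \OC[\![t]\!]$.

So $*$ is a commutative one-dimensional formal group law over the $\F_p$-algebra $\OC$, whose multiplication by $p$ is zero. By a theorem of Lazard \cite{Laz55}, such a law is isomorphic over $\OC$ to the additive one. In the corresponding coordinate $\eta$, the perfectoid series $x-x(y)$ is additive, so that it has the form $\sum_j c_j\eta^{p^j}$. Its convergence gives $c_j \to 0$ when $j \to -\infty$. For small $\rho>0$, the number $\min_j(v(c_j)+p^j\rho) = v(y)w_x(i+\rho/v(y))$ is proportional to $\rho$. Hence all the $c_j$ lie in $\OC$, and one of them is a unit.
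\end{proof}

We call $\eta$ an \emph{additive coordinate}.

\begin{coro}
\label{coro f additive}
In additive coordinates, the map $f : D_i(y) \to D_i(f(y))$ is given by an element of $\OC[\![\tau]\!]$. Two additive coordinates on the same disc differ by an element of $\OC[\![\tau]\!]^\times$ and a constant.
\end{coro}
\begin{proof}
Let $V(\eta)$ be the power series in question with its constant term removed, and let $X' \in \mathcal A$ be attached to the target. For fixed $\eta_1$, the power series $V(\eta+\eta_1) - V(\eta) - V(\eta_1)$ takes its values in the kernel of $X'$. This kernel contains no disc, so the series is constant, and hence zero.
\end{proof}

\section{The kernel of the adjoint of $x$}
\label{sec adjoint}
For $R>0$, let $\fa_R = \{\beta \in C : v(\beta) \geq -R\}$. We use the same notation for its image in $C/\OC$. As $C$ is spherically complete, $C/\OC = \varprojlim_{R \to 0} C/\fa_R$. The \emph{adjoint} of $X = \sum_j c_j\tau^j \in \mathcal A$ is the map
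\[ X^\dagger : C/\OC \to C/\OC, \qquad \beta \mapsto \sum_{j \in \Z} (c_j\beta)^{p^{-j}}, \]
where the sum is finite modulo each $\fa_R$. This is a variant of Ore's adjoint, which was extended to fractional power series by Poonen \cite{Poo96}. We have $(XV)^\dagger = V^\dagger X^\dagger$ for $V \in \mathcal A \cap \OC[\![\tau]\!]$, and $(AX)^\dagger = X^\dagger A^\dagger$. The map $A^\dagger$ is bijective and multiplies valuations by $p^{-e}$.

\begin{lemm}
\label{lemm adjoint}
\begin{enumerate}
\item If $V \in \OC[\![\tau]\!]$ is separable of Weierstrass degree $p^m$, then $\ker V^\dagger$ has order $p^m$, and $V^\dagger(\fa_{p^mR})$ contains $\fa_R$.
\item If $X \in \mathcal A$, then $X^\dagger$ is surjective, and $\ker X^\dagger \cap \fa_R$ is finite for every $R$.
\end{enumerate}
\end{lemm}
\begin{proof}
Dividing successively by subgroups of order $p$ of its kernel, we write $V$ as the product of a unit of $\OC[\![\tau]\!]$ and of $m$ factors $\tau - a$, with $0 \neq a \in \mm_C$. The adjoint of a unit is bijective and preserves each $\fa_R$. The map $\beta \mapsto \beta^{1/p} - a\beta$ is surjective on $C$ with kernel of order $p$, and it is bijective on $\OC$. By the theory of Newton polygons, each element of $\fa_R$ has a preimage in $\fa_{pR}$. This proves (1).

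For (2), let $j_0$ be the index of the first unit coefficient of $X$, and let $X_n$ be the sum of its terms of index at least $-n$. On any given $\fa_R$, we have $X^\dagger = X_n^\dagger$ for $n$ large. We can write $X_n = \tau^{-m}V$, with $V$ separable of Weierstrass degree $p^{j_0+m}$. By (1), the kernel of $X_n^\dagger$ is finite and $X_n^\dagger(\fa_{p^{j_0}R})$ contains $\fa_R$. This proves both claims.
\end{proof}

For a disc $D = D_i(y)$, we let $\cX_D = \ker X^\dagger$, where $X$ is given by theorem \ref{theo additive}. By corollary \ref{coro f additive}, this group depends only on $D$. Hence $\sigma(\cX_D) = \cX_{\sigma(D)}$ for $\sigma \in \Gamma$, and the stabilizer $\Gamma_D$ of $D$ acts on each of the finite groups $\cX_D \cap \fa_R$.

\begin{lemm}
\label{lemm index}
The group $A^\dagger(\cX_{f(D)})$ is a subgroup of $\cX_D$ of index $p^e$.
\end{lemm}
\begin{proof}
Let $X$ and $X'$ be attached to $D$ and $f(D)$, and let $V$ be the expression of $f$ in additive coordinates. It is separable of Weierstrass degree $p^e$. We have $AX = X'V$, and so $X^\dagger A^\dagger = V^\dagger X'^\dagger$. The claim follows from lemma \ref{lemm adjoint}.
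\end{proof}

From now on, $D = D_i(T)$.

\begin{lemm}
\label{lemm ax}
Let $\beta \in \cX_D$ and $\epsilon>0$. Then $\beta$ is congruent modulo $\fa_\epsilon$ to an element which is algebraic over $\F_q(\!(T)\!)$. Let $M \subset C$ be a finite extension of $\F_q(\!(T)\!)$. If $\beta$ is fixed by all the elements of $\Gamma$ which fix $M$, then $\beta$ is congruent modulo $\fa_\epsilon$ to an element of $M^\perf$.
\end{lemm}
\begin{proof}
If a lift of $\beta$ were not in $C_0+\fa_\epsilon$, then by $(*)$ all its translates by $\fa_\epsilon$ would be conjugate to it over $C_0$. The $\Gamma_D$-orbit of $\beta$ would then be infinite, which proves the first claim.

The second claim follows by applying the first with $\epsilon/2$, together with the theorem of Ax \cite{Ax70} in characteristic $p$: if $\alpha$ is algebraic over $M$ and $v(\alpha'-\alpha) \geq c$ for all its conjugates $\alpha'$, then for each $c'<c$ there is $b \in M^\perf$ with $v(\alpha-b) \geq c'$.
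\end{proof}

Let $\kappa_0$ be defined by $d = \lambda^{1+\kappa_0}$. It does not change when we pass to iterates or to covers. In the next statement, we allow $q$ to be enlarged.

\begin{prop}
\label{prop invariants}
After replacing $(f,g)$ by a reduced pair which covers some $(f^{\circ m},g^{\circ m})$, and $x$ by its pullback, there is a constant $c>0$ such that $\Gamma_D$ fixes at least $cR^{\kappa_0}$ elements of $\cX_D \cap \fa_R$ for every $R \geq 1$.
\end{prop}
\begin{proof}
Let $\cX_0 \subset \cX_D$ be a finite $\Gamma_D$-stable subgroup which surjects onto $\cX_D/A^\dagger(\cX_{f(D)})$. By lemma \ref{lemm ax}, the absolute Galois group of $\F_q(\!(T)\!)$ acts continuously on $\cX_0$. Let $M$ be the extension cut out by this action. After enlarging $q$, we have $M = \F_q(\!(T_1)\!)$ and $T = \pi(T_1)$. Let $i_1 = \phi_\pi^{-1}(i)$ and $D_1 = D_{i_1}(T_1)$, so that $\pi(D_1) = D$.

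We claim that $\Gamma_{D_1}$ acts trivially on $\cX_0$. Choose $\epsilon$ such that $\cX_0 \cap \fa_\epsilon = 0$. By lemma \ref{lemm ax}, each $\beta \in \cX_0$ is congruent modulo $\fa_\epsilon$ to some $b(T_1) \in M^\perf$. The group $\Gamma_{D_1}$ is contained in $\Gamma_D$ and is transitive on $D_1$, so that $b(D_1) \subset \cX_0 + \fa_\epsilon$. But $b(D_1)$ is a disc or a single element, and a disc which meets two cosets of $\fa_\epsilon$ meets infinitely many. So $b(D_1) \subset \beta + \fa_\epsilon$, which proves the claim. In particular, no nontrivial automorphism of $M/\F_q(\!(T)\!)$ keeps $T_1$ inside $D_1$. The upper ramification breaks of this extension are therefore at most $i$.

We now replace $M$ by the compositum of all the Galois extensions of $\F_q(\!(T)\!)$ of degree at most that of $M$ and with upper breaks at most $i$. There are finitely many of them, since their discriminants are bounded. This family is stable under base change along $f$ and $g$, because $\phi(i)=i$. So if $\sigma \in \Gamma$ is $k$-linear and sends $T$ to $f$, then $\sigma(M) \subset M$, and the same holds for $g$. We enlarge $q$ again, and redefine $T_1$, $\pi$, $i_1$ and $D_1$ for the new field $M$. The claim above remains true. We have $\sigma(T_1) = \hat f(T_1)$ for a separable series $\hat f$ with $\pi \circ \hat f = f \circ \pi$, and $g$ also has such lifts.

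Let $\Phi = A^\dagger \circ \sigma$. By lemma \ref{lemm index}, it is an injective endomorphism of $\cX_D$ with cokernel of order $p^e$, and it multiplies valuations by $\lambda$. We have $\Gamma_{D_1} \subset \Gamma_{\hat f(D_1)} = \sigma\Gamma_{D_1}\sigma^{-1}$, so that $\Phi$ preserves the elements fixed by $\Gamma_{D_1}$. The group $\cX_0 + \Phi\cX_0 + \cdots + \Phi^{n-1}\cX_0$ thus provides at least $p^{en} = \lambda^{n\kappa_0}$ fixed elements, of pole order $O(\lambda^n)$.

It remains to choose commuting lifts. The lifts of a given series form a torsor under the finite group of automorphisms of $\pi$. For each lift $\hat g$ of $g$, there is thus a lift $\hat g'$ such that $\hat f \circ \hat g = \hat g' \circ \hat f$. A periodic point $\hat g$ of the map $\hat g \mapsto \hat g'$ commutes with some $\hat f^{\circ m}$. We take the pair $(\hat f^{\circ m},\hat g^{\circ m})$, made monic as in \S\ref{sec herbrand}. The element $x \circ \pi \in \E+\mt$ satisfies $w_{x \circ \pi}(i_1) = 0$, which forces $i_1$ to be an integer prime to $p$. So the new pair is reduced, with Böttcher coordinate $x \circ \pi$. Finally, $\pi : D_1 \to D$ is an isomorphism, because the upper breaks of $M$ are at most $i$. The group attached to $D_1$ and $x \circ \pi$ is therefore $\cX_D$, and we conclude by moving $T_1$ to $T$ with an element of $\Gamma$.
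\end{proof}

\section{Decompletion and the classification of commuting pairs}
\label{sec final}
We keep the notations of the previous section, and we assume that the conclusion of proposition \ref{prop invariants} holds. We first construct the base $K$ of the tower, enlarging $q$ if necessary.

\begin{lemm}
\label{lemm base}
There exists $S \in \mt$, with coefficients in $\F_q$, such that:
\begin{enumerate}
\item $x$ belongs to $\cP_i(S)_q$, and its coefficient of $S^{-i}$ is nonzero;
\item the $\F_q\{\tau^{\pm 1}\}$-submodules of $\Et/\mt$ generated by $1,\ldots,S^{-i}$ and by $1,\ldots,T^{-i}$ coincide;
\item $S \circ f = f_1(S)$ and $S \circ g = g_1(S)$, where $f_1$ and $g_1$ are monic series over $\F_q$ of order $d$, with $\phi_{f_1}(i) = \phi_{g_1}(i) = i$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $x_0 \in \cP_i$ be congruent to $x$ modulo $\mt$. The relation $\delta(y,y')>i$ is a Galois-invariant equivalence relation on the conjugates of $T$ over $\F_q(\!(1/x_0)\!)$. The stabilizer of the class of $T$ corresponds to a separable subextension $\F_q(\!(S_0)\!)$ of $\F_q(\!(T)\!)$, and we take $S_0$ monic. The solutions of $S_0(y) = S_0(T)$ are then exactly those of $x_0(y) = x_0(T)$ which lie in $D$, with the same multiplicities.

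By lemma \ref{lemm newton}, it follows that $\phi_{S_0} = \id$ on a neighbourhood of $[0,i]$. It also follows that $x_0 \equiv \xi(S_0)$ modulo $\mm$, where $\xi \in \cP_i$ satisfies $w_\xi(s) = s-i$ for $s \geq i$. Thus $\xi - \xi(y)$ is an isomorphism from $D_i(y)$ onto $\mm_C$, defined over $\F_q(\!(y)\!)$, for each point $y$. There is therefore a unique $S \in D_i(S_0)$ such that $\xi(S)=x$, and it lies in $\Et$. This gives (1). We also have $\phi_S = \id$ on a neighbourhood of $[0,i]$.

For $j \leq i$ we have $S^{-j} \equiv S_0^{-j}$ modulo $\mt$. By lemma \ref{lemm triangular}, $S_0^{-j} \equiv T^{-jv(S_0)}$ modulo $\cP_{j-1}$, and $v(S_0)$ is a power of $p$. This gives (2).

For (3), let $K = k(\!(S)\!)$. The element $S \circ f$ is separable over $K$, because $\xi(S \circ f) = A(\xi(S))$. Write $K(S \circ f) = k(\!(S')\!) \subset \Et$, with $S = h(S')$ and $S \circ f = h_1(S')$. From $\phi_h \circ \phi_{S'} = \phi_S$ we get $\phi_h = \phi_{S'} = \id$ near $[0,i]$, and then $\phi_{h_1}(i) = \phi_S(\phi_f(i)) = i$. So every conjugate $S''$ of $S'$ over $K$ lies in $D_i(S')$, and $h_1(S'')$ lies in $D_i(h_1(S'))$. The map $\xi$ is injective on this last disc, and it takes the same value at $h_1(S'')$ and $h_1(S')$. These two points are thus equal, so that $S \circ f \in K$. The properties of $f_1$ follow from \eqref{eq composition}, and the same argument applies to $g$.
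\end{proof}

\begin{prop}
\label{prop many b}
There is a constant $c>0$ such that, for all large $R$, there are at least $cR^{\kappa_0}$ elements $b \in \cP_i(S)_q \cap \fa_R$ with $bx \in \wp\Et$.
\end{prop}
\begin{proof}
Let $\beta \in \cX_D$ be fixed by $\Gamma_D$. By lemma \ref{lemm ax}, it is congruent modulo $\fa_1$ to some $b_0 \in \F_q(\!(T)\!)^\perf$. Since $\Gamma_D$ is transitive on $D$, we have $b_0(D) \subset b_0 + \fa_1$. By lemma \ref{lemm newton}, each polar term $T^{-jr}$ of $b_0$, with $p \nmid j$ and $r \in p^{\Z}$, then satisfies $r(j-i) \leq 1$. If $j>i$, this gives $jr \leq 1+i$. We discard these terms, rewrite the others in terms of $S$ using lemma \ref{lemm base}, and discard the resulting terms $S^{-jr}$ with $r<1$. We obtain
\[ b \in \cP_i(S)_q \quad \text{with} \quad b \equiv \beta \bmod \fa_{R_0}, \]
where $R_0$ does not depend on $\beta$.

We claim that the class of $bx$ in $\Et/\wp\Et$ lies in a finite set which does not depend on $\beta$. For all nonconstant $b \in \cP_i(S)$ and $s \geq i$, we have $w_b(s) \geq v(S)(\phi_S(s)-i)$. We can therefore fix $\rho>0$ such that $w_x(i+\rho) \geq R_0$, and such that $w_b(i+\rho) \geq -v(x)$ for all these $b$. Let $\eta$ be an additive coordinate on $D$, centred at $T$. For a perfectoid series $u = \sum_c a_c\eta^c$ on $D$, put
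\[ \ell(u) = \sum_{j \in \Z} (a_{p^j})^{p^{-j}} \in C/\fa_\rho. \]
This is a finite sum. The map $\ell$ is additive, and it vanishes on constants, on the image of $\wp$, and on the series which take their values in $\OC$ on $\{v(\eta) \geq \rho\}$. Lift $\beta$ to $C$ and write
\[ (bx)(z) - (bx)(T) = \beta X(\eta) + (b(T)-\beta)X(\eta) + (b(z)-b(T))\,x(z). \]
The last two terms are killed by $\ell$ thanks to the choice of $\rho$, and the first one because $X^\dagger\beta = 0$. So $\ell(bx)=0$.

Now $bx$ is congruent modulo $\wp\Et$ to a finite sum $\chi = \sum_{n>0,\, p \nmid n} \chi_nT^{-n}$, with $\chi_n \in \F_q$. Suppose that $\chi$ has pole order $n_0 > i+\rho$. Then $w_\chi(s) = s-n_0$, so that $\chi(z) - \chi(T)$ is a power series in $\eta$ whose coefficients have valuation at least $i-n_0$, with equality for the linear one. Hence $\ell(\chi)$ has valuation $i-n_0 < -\rho$, a contradiction. This proves the claim.

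The map $\beta \mapsto b$ has fibres of bounded size, since $\cX_D \cap \fa_{R_0}$ is finite. By proposition \ref{prop invariants} and the claim, some class of $\Et/\wp\Et$ is reached by at least $cR^{\kappa_0}$ elements $b \in \cP_i(S)_q \cap \fa_R$. It remains to subtract one of them from the others.
\end{proof}

The last ingredient is a decompletion result. Other statements of this kind, for series commuting with the automorphisms of a Lubin-Tate group, can be found in \cite{Ber22}.

\begin{lemm}
\label{lemm decompletion}
Let $f$ and $f_2$ be separable series of orders $d_2 \geq d \geq 2$, with $f$ of order $d$. Let $U \in \mt$ be nonzero and such that $U \circ f = f_2(U)^{p^c}$ for some $c \in \Z$. Then $c=0$ and $U \in \E^\perf$.
\end{lemm}
\begin{proof}
We have $\phi_U \circ \phi_f = \phi_{f_2} \circ \phi_U$, and so $\phi_{f_2}^{\circ -n}(\phi_U(s)) \leq \phi_f^{\circ -n}(s)$. For $s$ large, the two sides grow like $d_2^n$ and $d^n$. Hence $d_2=d$, and $c=0$ by comparing valuations.

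Let $s>0$ be greater than all the vertices of $\phi_{f_2}$. Choose $m \geq 0$ and $U_0 \in D_s(U)$ which belongs to $\E' = k(\!(T^{1/p^m})\!)$. The map $f_2$ is an isomorphism, defined over $\E'$, from $D_s(U)$ onto $D_{\phi_{f_2}(s)}(U \circ f)$. If $U_n \in D_s(U) \cap \E'$, then $\delta(U \circ f,U_n \circ f) = \delta(U,U_n)$. So there is $U_{n+1} \in D_s(U) \cap \E'$ with $f_2(U_{n+1}) = U_n \circ f$, and we have $\delta(U,U_{n+1}) = \phi_{f_2}^{-1}(\delta(U,U_n))$. The sequence $(U_n)$ thus converges to $U$, and $U \in \E'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo main}]
By \S\ref{sec herbrand}, we may assume that both orders are powers of $p$. The Herbrand function of $f$ then has a single vertex if and only if $\lambda(f)$ equals the order of $f$. This condition is invariant under iteration and isogeny, and it holds for additive pairs. We may now replace $(f,g)$ by a reduced pair. If $\lambda = d$, then proposition \ref{prop bottcher} gives a series $1/x$ by which $(f,g)$ covers an additive pair, and we are done. So we assume that $\lambda<d$, and we place ourselves in the setting of this section, with $K = k(\!(S)\!)$.

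Let $r_0$ be a power of $p$ which is at least the pole order of $A(x)$ in $K$. Let $\cN \subset \cP_i(S)_q$ be the $\F_q$-span of $1$, of the $x^{p^n}$ for $n \geq 0$, and of the $S^{-jr}$ for $0<j<i$ and $r \geq r_0d^j$ a power of $p$. It has finite index in $\cP_i(S)_q$, since it contains a nonzero additive polynomial in $S^{-j}$ modulo $\cP_{j-1}(S)$ for each $j \leq i$.

The image of $\cN x$ in $K/\wp K$ is stable under $f^*$. This is clear for the multiples of $x$ and of the $x^{1+p^n}$, because $x \circ f = A(x)$. For the other generators, lemma \ref{lemm triangular} applied to $f_1$ gives $a \in \cP_{j-1}(S)_q$ such that
\[ f^*(S^{-jr}x) \equiv (S^{-jd}+a)^r A(x) \bmod k[\![S]\!]. \]
A monomial of $A$ of degree $r'$ contributes, modulo $\wp K$, a scalar multiple of $(S^{-jd}+a)^{r/r'}x$. This lies in $\cN x$ because $r' \leq d$. The same holds for $g^*$.

Let $\cY = \{b \in \cN : bx \in \wp\Et\}$. The corresponding quadratic tower $L$ is a subfield of $\Et$. By the previous paragraph, $f^*$ and $g^*$ restrict to commuting endomorphisms of this tower. By proposition \ref{prop many b} and lemma \ref{lemm conductor}, its invariant $\kappa$ is at least $\kappa_0$.

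Write $\E_L = k(\!(U)\!)^\perf$, with $U \in \mt$. By proposition \ref{prop induced series}, we have $U \circ f = f_2(U)^{p^c}$ and $U \circ g = g_2(U)^{p^c}$, where $f_2$ and $g_2$ are separable of order $\lambda^{1+\kappa} \geq \lambda^{1+\kappa_0} = d$. Lemma \ref{lemm decompletion} shows that $c=0$ and that $U \in \E^\perf$. After replacing $U$ by $U^{p^m}$ for some $m \geq 0$, and $f_2$, $g_2$ accordingly, we have $U \in \mm$. Then $(f_2,g_2)$ is a quadratic pair, and $(f,g)$ covers it by means of the series $U$.
\end{proof}

\end{document}
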